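# How many batches does a bandit need?

Claude

*Autonomous unpublished manuscript*

## Abstract

Perchet, Rigollet, Chassang and Snowberg showed that in a two-armed bandit the cost of running an experiment in $M$ batches vanishes doubly exponentially in $M$. We prove that this law holds for every symmetric convex class of reward functions, under arbitrary linear feedback. Let $R$ be the fully sequential minimax regret of such a class with $K$ actions and horizon $T$. Then $M$ batches of prespecified sizes achieve regret $R_M$ with

$$\frac{R_M}{T}\le C\left(\sqrt{\log K}\,\frac RT\right)^{1-\frac1{2^M-1}},$$

where $C$ is universal. In particular, $\lceil\log_2\log_2T\rceil$ batches lose at most a factor $C\sqrt{\log K}$. The exponent is optimal for every $M$, even if batch sizes are chosen adaptively. Without symmetry, or without convexity, polynomially many batches can be necessary. For an arbitrary finite class $\Theta$ of decision problems, we show that $\log|\Theta|$ batches suffice and can be necessary, up to logarithmic factors in $T$.

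## 1. Introduction

Perchet et al. [1] asked what a few batches can achieve, how large the batches should be, and how each should depend on the last. For two arms they found the minimax regret $T^{1/(2-2^{1-M})}$, up to a logarithmic factor. Thus about $\log\log T$ batches are as good as full adaptivity, a phenomenon also seen in [2].

**Previous results.** The law has since been established one model at a time.

- For $K$ arms, Gao, Han, Ren and Zhou [3] proved it up to a factor $\log K\sqrt{\log(KT)}$. Their lower bound for adaptive batch sizes loses a factor $M^{-2}$, and they asked whether this loss can be removed.
- For linear rewards, see [4, 5, 6]. For Lipschitz rewards, see [7].
- For kernel classes, [8, 9] give bounds in terms of the information gain. These are nearly tight for the Matérn and squared exponential kernels. The adaptive lower bounds of [9] again lose powers of $M$.

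Existing general results need a further structural hypothesis. Xiong, Wang and Yang [10] assume an eluder-type condition. Qin and Zhang [11], extending [12, 13], obtain $O(\log\log T)$ epochs with regret governed by a coefficient that measures the existence of designs with low regret and good coverage. They show that this coefficient essentially dominates the decision-estimation coefficient of [14]. Neither result bounds the batched regret by the optimal sequential regret of the class.

**What is new.** We give such a bound, by a reduction that uses a sequential policy as a black box. It applies even when the sequential minimax rate is unknown. The rule for designing a batch is:

> Shrink the current estimate towards zero. Simulate a good sequential policy on the shrunken estimate. Draw the next batch from the action frequencies of that simulation.

We also prove a matching lower bound, show that symmetry and convexity are both needed, and determine what survives with no structure at all. As special cases, we remove the logarithmic gap of [1] for bounded means and answer the question of [3] for minimax regret.

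## 2. Model and results

Let $A$ be a set of $K\ge2$ actions. A parameter $\theta$ in a finite-dimensional vector space determines mean rewards $f_\theta(a)$, which are linear in $\theta$. Playing $a$ returns

$$Y=X_a\theta+\xi,$$

where $X_a$ is a known linear map into a Euclidean space and $\xi$ is independent standard Gaussian noise. Any class of reward functions with bandit feedback fits this model: take $\theta=f$ and $X_a\theta=f(a)$. Other choices of $X_a$ give linear partial monitoring.

The gap of an action is $g_\theta(a)=\max_bf_\theta(b)-f_\theta(a)$, and the regret of a policy is $\mathbb E_\theta\sum_{t\le T}g_\theta(a_t)$. The parameter lies in a known compact set $\Theta$. We call $\Theta$ *symmetric* if $\Theta=-\Theta$, and *normalized* if $g_\theta(a)\le1$ and $|X_a\theta|\le1$ for all $\theta\in\Theta$ and $a\in A$.

An $M$-batch policy uses a grid $0=t_0\le t_1\le\dots\le t_M=T$. It chooses the actions in $(t_{m-1},t_m]$ from its internal randomness and the first $t_{m-1}$ observations. The grid is *fixed* if it is deterministic, and *adaptive* if $t_m$ may depend on that same information. The minimax regrets of sequential, adaptive-grid and fixed-grid policies satisfy

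$$R(\Theta,T)\le R_M^{\rm ad}(\Theta,T)\le R_M^{\rm fix}(\Theta,T).$$

Throughout, $T\ge4$, and $C,c$ denote positive universal constants.

**Theorem 1.** *Let $\Theta$ be normalized, symmetric and convex. For every $M\ge1$,*

$$R_M^{\rm fix}(\Theta,T)\le C\,T\left(\frac{\sqrt{\log K}\;R(\Theta,T)}{T}\right)^{1-\frac1{2^M-1}}.$$

*If $M\ge\log_2\log_2T$, then $R_M^{\rm fix}(\Theta,T)\le C\sqrt{\log K}\,R(\Theta,T)$.*

For $M=2,3,4,5$ the exponents are $2/3,\ 6/7,\ 14/15,\ 30/31$.

Theorem 1 follows from a statement that also covers nonconvex classes and gives the right exponents for nonparametric ones. For $0<\alpha\le1/2$, define

$$\Psi_M(x)=x\left(\frac Tx\right)^{\frac{1-\alpha}{1-\alpha^M}},\qquad 
\Theta^+=\left\{\frac{\lambda\theta_0+\eta(\theta_1-\theta_2)}3:\ \theta_i\in\Theta,\ \lambda,\eta\in[0,1]\right\}.$$

If $\Theta$ is symmetric and convex, then $\Theta^+=\Theta$.

**Theorem 2.** *Let $\Theta$ be normalized. Suppose that $\Theta$ is convex and $H=\lceil\log K\rceil$, or that $2\le|\Theta|<\infty$ and $H=\lceil\log|\Theta|\rceil$. Let $d\ge1$, and assume one of the following:*

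*(a) $\alpha=1/2$ and $R(\Theta^+,T)\le\sqrt{dT}$;*

*(b) $0<\alpha\le1/2$ and $R(\Theta^+,n)\le d^\alpha n^{1-\alpha}$ for all $n\le T$.*

*Then $R_M^{\rm fix}(\Theta,T)\le C\,\Psi_M(dH)$ for every $M\ge1$.*

The batched policy keeps this guarantee under any centered noise with covariance at most the identity. Only the benchmark $R$ is defined with Gaussian noise.

For a distribution $p$ on $A$, write $f_\theta(p)$ and $g_\theta(p)$ for averages over $p$. Put

$$\|h\|_p^2=\sum_ap(a)|X_ah|^2,\qquad 
\omega(n)=\inf_p\,\max\{\operatorname{osc}f_h:\ h\in\Theta,\ n\|h\|_p^2\le1\},$$

where $\operatorname{osc}f=\max f-\min f$.

**Theorem 3.** *Let $\Theta$ be symmetric and convex, not necessarily normalized. Suppose that $1\le d\le T$, $0<\alpha\le 1/2$, and $\omega(n)\ge c_0(d/n)^\alpha$ for all real $n\in[d,T]$. Then for every $M\ge1$,*

$$R_M^{\rm ad}(\Theta,T)\ge c_0\Psi_M(d)/128.$$

Neither geometric hypothesis in Theorem 1 can be dropped.

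**Theorem 4.** *For all $M$ and $T$ there are normalized bandit classes $\Theta_0\subset\Theta_1\cap\Theta_2$, with $|\Theta_0|\le K$ and $\log K\le CM\log T$, such that:*

- *$\Theta_1$ is convex and contains $0$;*
- *$\Theta_2$ is symmetric and star-shaped about $0$;*
- *$R(\Theta_0,T)\le CM\log^2T$, and $R(\Theta_i,T)\le CT^{3/4}(M\log^2T)^{1/4}$ for $i=1,2$;*
- *$R_M^{\rm ad}(\Theta_i,T)\ge T/4$ for $i=0,1,2$.*

For example, with $M=\lfloor T^{1/10}\rfloor$ we have $\sqrt{\log K}\,R=o(T)$, yet every $M$-batch policy has linear regret.

The last result drops linearity and Gaussian noise altogether. A *general model* $\theta$ specifies mean rewards $f_\theta(a)\in[-1,1]$ and observation laws $P_\theta(\cdot|a)$ on a standard Borel space. Let $\rho_a(\theta,\theta')$ be the Hellinger distance between these laws, normalized by $\rho^2(P,Q)=1-\int\sqrt{dP\,dQ}$. We assume that

$$|f_\theta(a)-f_{\theta'}(a)|\le4\rho_a(\theta,\theta').\tag{1}$$

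This holds for Gaussian bandits, and whenever the observation includes a reward in $[-1,1]$. It therefore covers contextual bandits and episodic reinforcement learning, with policies as actions.

**Theorem 5.** *Let $\Theta$ be a finite class of general models satisfying (1), and let $\Lambda=\log(|\Theta|T)$. For some $M\le C\Lambda\log\log T$,*

$$R_M^{\rm ad}(\Theta,T)\le C\Lambda^2\big(R(\Theta,T)+\sqrt T\big).$$

The class $\Theta_0$ of Theorem 4 shows that such a guarantee can require $c\log|\Theta|/\log T$ batches.

## 3. Proof of Theorem 2

Under either hypothesis, every integer $1\le n\le T$ admits an integer $N\ge n$ with

$$R(\Theta^+,N)\le(d/n)^\alpha\sqrt{Nn}.\tag{2}$$

Take $N=T$ in case (a) and $N=n$ in case (b).

### 3.1 A sequential policy yields a design

The key lemma produces a design that is cheap under a given estimate and controls every reward difference. These are the low-regret and good-coverage properties used in [11, 12, 13]. Here we derive them from the mere existence of a good sequential policy. Using action frequencies under a reference model is familiar from lower bound proofs such as [14].

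**Lemma 1.** *Let $N\ge n\ge1$ and $\delta>0$. Suppose a sequential policy with horizon $N$ has regret at most $\delta\sqrt{Nn}$ throughout $\Theta^+$. Let $\theta_0\in\Theta$ and $s\ge3\delta$, and put*

$$w(a,b)=24\,\frac\delta s\,\big(g_{\theta_0}(a)+g_{\theta_0}(b)+s\big).$$

*Then there is a distribution $p$ with $g_{\theta_0}(p)\le s$ such that*

$$f_h(b)-f_h(a)\le w(a,b)\big(1+\sqrt n\,\|h\|_p\big)\qquad\text{for all }h\in\Theta-\Theta,\ a,b\in A.\tag{3}$$

*Proof.* Put $\epsilon=\delta\sqrt{n/N}\le\delta$, so the policy has regret at most $N\epsilon$. Let $\vartheta=(\epsilon/s)\theta_0\in\Theta^+$. Let $\hat p$ be the empirical distribution of the policy's $N$ actions, and set $p=\mathbb E_\vartheta\hat p$. Since $g_\vartheta=(\epsilon/s)g_{\theta_0}$ and $g_\vartheta(p)\le\epsilon$, we have $g_{\theta_0}(p)\le s$.

Fix $h\in\Theta-\Theta$ and set

$$u=\frac{h}{3\max(1,\sqrt N\|h\|_p)}.$$

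Both $\vartheta+u$ and $\vartheta-u$ lie in $\Theta^+$. The laws of the whole run satisfy

$$\mathrm{KL}(\mathbb P_\vartheta,\mathbb P_{\vartheta\pm u})=\tfrac N2\|u\|_p^2\le\tfrac1{18}.$$

By Pinsker's inequality, their total variation distances are at most $1/6$. By Markov's inequality, $\mathbb P_{\vartheta\pm u}\big(g_{\vartheta\pm u}(\hat p)>4\epsilon\big)\le1/4$ for each sign.

Since $2(1/4+1/6)<1$, some realization $q$ of $\hat p$ satisfies both $g_{\vartheta+u}(q)\le4\epsilon$ and $g_{\vartheta-u}(q)\le4\epsilon$. Hence

$$f_{\vartheta+u}(b)+f_{\vartheta-u}(a)\le f_{\vartheta+u}(q)+f_{\vartheta-u}(q)+8\epsilon\le2\max f_\vartheta+8\epsilon.$$

Rearranging gives

$$f_u(b)-f_u(a)\le g_\vartheta(a)+g_\vartheta(b)+8\epsilon\le8\,\frac\epsilon s\big(g_{\theta_0}(a)+g_{\theta_0}(b)+s\big).$$

Multiply by $3\max(1,\sqrt N\|h\|_p)$, and use $\epsilon\max(1,\sqrt N\|h\|_p)\le\delta(1+\sqrt n\|h\|_p)$. ∎

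### 3.2 A few linear statistics suffice

For a map $\phi$ from $A$ to the observation space, write

$$\langle\phi,h\rangle_p=\sum_ap(a)\,\phi(a)\cdot X_ah.$$

Call $\phi$ a *unit test* if it vanishes off the support of $p$ and $\sum_ap(a)|\phi(a)|^2\le1$. Then $\|h\|_p$ is the maximum of $\langle\phi,h\rangle_p$ over unit tests.

The convex case of the next lemma follows the principle behind Donoho's affine estimators [15]. It is the reason no metric entropy appears in Theorem 1.

**Lemma 2.** *In Lemma 1, there is a set $\Phi$ of at most $e^{2H}$ unit tests such that (3) holds with $\|h\|_p$ replaced by $\max_{\phi\in\Phi}|\langle\phi,h\rangle_p|$.*

*Proof.* If $\Theta$ is finite, take one maximizing test for each $h\in\Theta-\Theta$.

If $\Theta$ is convex, fix $a$ and $b$. Inequality (3) says that

$$\max_{h\in\Theta-\Theta}\ \min_\phi\ \big[f_h(b)-f_h(a)-w(a,b)\sqrt n\,\langle\phi,h\rangle_p\big]\le w(a,b).$$

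The bracket is affine in each variable, and both domains are compact and convex. By the minimax theorem, a single test $\phi_{ab}$ works for all $h$. Take these $K^2$ tests. ∎

We estimate the tests by truncated means, in the manner of Catoni [16]. Let $\psi(x)=\max(-1,\min(x,1))$.

**Lemma 3.** *Let $k\ge1$. Draw $\ell=2^kHn$ actions independently from $p$, and observe $Y_1,\dots,Y_\ell$ under $\theta\in\Theta$. Define*

$$\hat\mu(\phi)=\frac{\sqrt n}{\ell}\sum_{i=1}^\ell\psi\!\left(\frac{\phi(a_i)\cdot Y_i}{\sqrt n}\right),\qquad 
r(\theta')=\sqrt n\,\max_{\phi\in\Phi}\big|\hat\mu(\phi)-\langle\phi,\theta'\rangle_p\big|.$$

*Then $\mathbb P(r(\theta)>6z)\le\exp(-2^kz)$ for every $z\ge1$.*

*Proof.* The variable $W=\phi(a_i)\cdot Y_i$ has mean $\mu=\langle\phi,\theta\rangle_p$ and second moment at most $2$. For all real $x$ we have $e^{\psi(x)}\le1+x+x^2$. Therefore

$$\mathbb Ee^{\pm\psi(W/\sqrt n)}\le e^{\pm\mu/\sqrt n+2/n}.$$

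Chernoff's bound gives $\mathbb P(\sqrt n\,|\hat\mu(\phi)-\mu|>x)\le2e^{(2-x)2^kH}$. Since $2|\Phi|\le e^{3H}$, a union bound gives $\mathbb P(r(\theta)>x)\le e^{(5-x)2^kH}$. Take $x=6z$. ∎

### 3.3 The policy

If $dH\ge T$, then $\Psi_M(dH)\ge T$ and there is nothing to prove. Otherwise set

$$\beta=1/\alpha\ge2,\qquad\sigma_k=\sum_{j=0}^{k-1}\beta^j,\qquad\varepsilon=(dH/T)^\alpha,\qquad\gamma=\varepsilon^{-1/\sigma_M}>1.$$

Then $\sigma_{k+1}=1+\beta\sigma_k$ and

$$T\varepsilon\gamma=\Psi_M(dH).\tag{4}$$

Put $x_k=4^k\gamma^{\sigma_k}$, $\delta_k=\varepsilon x_k$ and $s_k=1000\,\delta_k$. Let $L$ be the least index with $\delta_L\ge1$. Since $\delta_0<1$ and $\delta_M=4^M$, we have $1\le L\le M$.

The policy uses $L$ batches, **numbered backwards** as $k=L-1,\dots,0$. For $1\le k<L$, let

$$n_k=\lceil2d\delta_k^{-\beta}\rceil,\qquad\ell_k=2^kHn_k.$$

Because $d\delta_k^{-\beta}\ge1$, we have $n_k\le 3d\delta_k^{-\beta}$, and so

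$$\ell_k\le3T\,2^kx_k^{-\beta}\le3T\,8^{-k}.\tag{5}$$

These lengths sum to less than $T$. The final batch takes the remaining $\ell_0$ rounds.

Start from any $\hat\theta_L\in\Theta$. For $k=L-1,\dots,1$, do the following.

1. Apply Lemmas 1 and 2 with $(n,\delta,s,\theta_0)=(n_k,\delta_k,s_{k+1},\hat\theta_{k+1})$ to obtain $p_k$ and $\Phi_k$. The required sequential policy exists by (2), since $n_k\le T$ and $(d/n_k)^\alpha<\delta_k$.
2. Play $\ell_k$ independent draws from $p_k$, and form the residual function $r_k$ of Lemma 3.
3. For $\theta'\in\Theta$, let $I_k(\theta')$ be the least integer $i\ge0$ such that
$$r_j(\theta')\le6\max(1,2^{i-j})\qquad\text{for all }k\le j<L.$$
Choose $\hat\theta_k\in\Theta$ minimizing $I_k$.

In batch $0$, play an optimal action of $\hat\theta_1$, and let $p_0$ be the point mass on it. All choices are made from nonempty compact sets and can be made measurably. By construction,

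$$g_{\hat\theta_{k+1}}(p_k)\le s_{k+1}\qquad(0\le k<L).\tag{6}$$

Step 3 lets the estimate degrade gradually when the data are atypical. This is what avoids a factor $\log T$.

### 3.4 Analysis

Let $\theta$ be the true parameter. Put $I=I_1(\theta)$, with $I=0$ if $L=1$. Applying Lemma 3 to each batch, conditionally on the past, gives

$$\mathbb P(I>i)\le\sum_{j\ge1}\exp\big(-2^{\max(i,j)}\big)\le(i+1)\,e^{-2^i}.$$

Set $z_j=\max(1,2^{I-j})$ and $Z=\prod_{j\ge1}z_j\le2^{I^2/2}$. The tail bound shows that $\mathbb EZ\le C$.

We now argue pathwise. For $1\le k\le L$, define

$$V_k=\{\theta'\in\Theta:\ r_j(\theta')\le6z_j\text{ for all }k\le j<L\}.$$

These sets are nested: $V_1\subset\dots\subset V_L=\Theta$. Since $I_k(\hat\theta_k)\le I_k(\theta)\le I$, both $\theta$ and $\hat\theta_k$ belong to $V_k$.

Let $D_k\ge0$ be the least number such that

$$g_{\theta'}(a)\le2g_{\theta''}(a)+D_k\qquad\text{for all }\theta',\theta''\in V_k,\ a\in A.\tag{7}$$

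Then $D_k\le D_{k+1}$ and $D_L\le1\le s_L$. We claim that for $1\le k<L$,

$$D_k\le\kappa_k(2D_{k+1}+s_{k+1}),\qquad\text{where }\kappa_k=\frac{z_ks_k}{3s_{k+1}}.\tag{8}$$

If $\kappa_k>1/2$, this follows from $D_k\le D_{k+1}$. Suppose $\kappa_k\le1/2$. Take $\theta',\theta''\in V_k$, put $h=\theta'-\theta''$, and let $b$ be optimal for $\theta'$. The definition of $V_k$ gives

$$\sqrt{n_k}\max_{\phi\in\Phi_k}|\langle\phi,h\rangle_{p_k}|\le12z_k.$$

Since $24(1+12z_k)\delta_k\le z_ks_k/3$, Lemma 2 yields

$$g_{\theta'}(a)\le g_{\theta''}(a)+f_h(b)-f_h(a)\le g_{\theta''}(a)+\kappa_k\big(g_{\hat\theta_{k+1}}(a)+g_{\hat\theta_{k+1}}(b)+s_{k+1}\big).$$

The parameters $\theta'$, $\theta''$ and $\hat\theta_{k+1}$ all lie in $V_{k+1}$. So (7) gives

$$g_{\hat\theta_{k+1}}(a)\le2g_{\theta''}(a)+D_{k+1},\qquad g_{\hat\theta_{k+1}}(b)\le2g_{\theta'}(b)+D_{k+1}=D_{k+1}.$$

Substituting these bounds and using $1+2\kappa_k\le2$ proves (8).

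Downward induction in (8) gives $D_k\le s_k\prod_{j\ge k}z_j\le Zs_k$. By (6) and (7),

$$g_\theta(p_k)\le2s_{k+1}+D_{k+1}\le3Zs_{k+1}.$$

The regret is $\sum_k\ell_k\,\mathbb Eg_\theta(p_k)$, which is therefore at most $C\sum_k\ell_k\delta_{k+1}$. For the final batch, $\ell_0\delta_1\le4T\varepsilon\gamma$. For $k\ge1$, (5) gives

$$\ell_k\delta_{k+1}\le3T\varepsilon\,2^k\,\frac{x_{k+1}}{x_k^\beta}=3T\varepsilon\gamma\,2^k4^{k+1-\beta k}\le12\,T\varepsilon\gamma\,2^{-k}.$$

Summing over $k$ and using (4) proves Theorem 2. ∎

## 4. Proofs of Theorems 3 and 1

Draw all of the policy's internal randomness at the start. Let $\mathcal F_t$ be generated by that randomness and the first $t$ observations.

**Lemma 4.** *Let $\Theta$ be symmetric and convex, and let $n,n'\in[1,T]$. Let $E\in\mathcal F_{\lfloor n\rfloor}$ be an event on which the first $\lceil n'\rceil$ actions are determined by $\mathcal F_{\lfloor n\rfloor}$. If $\mathbb P_0(E)=\pi$, then the policy has worst-case regret at least $\pi^2n'\omega(n)/8$.*

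*Proof.* Let $p$ be the expected frequency of the first $\lfloor n\rfloor$ actions under the parameter $0$. Choose $h\in\Theta$ with $n\|h\|_p^2\le1$ and $\operatorname{osc}f_h\ge\omega(n)$. Put $u=\pi h/2$, so that $\pm u\in\Theta$.

On $\mathcal F_{\lfloor n\rfloor}$ we have $\mathrm{KL}(\mathbb P_0,\mathbb P_{\pm u})\le\pi^2/8$, so the total variation distances are at most $\pi/4$. The variables

$$G_\pm=\mathbf 1_E\sum_{t\le\lceil n'\rceil}g_{\pm u}(a_t)$$

are $\mathcal F_{\lfloor n\rfloor}$-measurable and lie in $[0,S]$, where $S=\lceil n'\rceil\operatorname{osc}f_u$. Since $g_u+g_{-u}\equiv\operatorname{osc}f_u$, we have $G_++G_-=S\mathbf 1_E$. Thus

$$\mathbb E_uG_++\mathbb E_{-u}G_-\ge S\pi-2S\cdot\frac\pi4\ge\frac{\pi^2n'\omega(n)}4.$$

One of the two terms is at least half of this. ∎

Taking $n=n'=T$ and $E$ to be the whole space gives

$$R(\Theta,T)\ge T\omega(T)/8.\tag{9}$$

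**Proof of Theorem 3.** Keep $\beta$ and $\sigma_k$ as before. Put $\varepsilon=(d/T)^\alpha$ and $\gamma=\varepsilon^{-1/\sigma_M}$, so that $\Psi_M(d)=T\varepsilon\gamma$. If $\gamma<4$, the claim follows from (9).

Suppose $\gamma\ge4$. For $0\le k\le M$, set

$$y_k=4^{-k}\gamma^{\sigma_k}\in[1,1/\varepsilon],\qquad N_k=Ty_k^{-\beta}\in[d,T].$$

As in [3], we look for a batch that starts early and ends late. For $0\le k<M$, let $E_k$ be the event that some batch $m$ has $t_{m-1}\le N_{k+1}$ and $t_m\ge N_k$.

At least one of these events occurs. Otherwise $t_0\le N_M$ would imply successively that $t_1<N_{M-1},\dots,t_M<N_0=T$, which is false. Hence $\mathbb P_0(E_k)\ge2^{-k-1}$ for some $k$.

Apply Lemma 4 to this event, with $n=N_{k+1}$ and $n'=N_k$. We have $\omega(N_{k+1})\ge c_0\varepsilon y_{k+1}$ and $y_{k+1}/y_k^\beta\ge4^{k-1}\gamma$. So the worst-case regret is at least

$$\frac{4^{-k-1}}8\,c_0T\varepsilon\,\frac{y_{k+1}}{y_k^\beta}\ge\frac{c_0T\varepsilon\gamma}{128}.\qquad∎$$

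**Proof of Theorem 1.** Let $G\le1$ be the largest gap over $\Theta$. The case $G=0$ is trivial. Otherwise divide the rewards by $G$ and leave the observations unchanged. This preserves normalization, and both claims for the rescaled problem imply the original claims. So we may assume $G=1$.

Some $\theta\in\Theta$ now has $\operatorname{osc}f_\theta=1$. Taking $h=\theta/\sqrt T$ shows that $\omega(T)\ge T^{-1/2}$. By (9), $R:=R(\Theta,T)\ge\sqrt T/8$.

Apply Theorem 2(a) with $d=64R^2/T\ge1$. This gives

$$R_M^{\rm fix}\le CT\big(8\sqrt H\,R/T\big)^{1-1/(2^M-1)},$$

which is the first claim. The right side is at most $8C\sqrt H\,R\cdot T^{2^{-M}}$. The last factor is at most $2$ when $M\ge\log_2\log_2T$. ∎

## 5. Consequences

Write $e_M=1/(2-2^{1-M})$.

**Finitely many arms.** Let $\Theta=[-\frac12,\frac12]^K$ with $K\le T$. It is known that $R(\Theta,T)\le C\sqrt{KT}$ [17, Theorem 9.1]. Every design gives some arm mass at most $1/K$. Perturbing that arm shows that $\omega(n)\ge\frac12\sqrt{K/n}$ for $n\ge K$. Therefore

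$$cK\Big(\frac TK\Big)^{e_M}\le R_M^{\rm ad}\le R_M^{\rm fix}\le CK\log K\Big(\frac T{K\log K}\Big)^{e_M}.$$

For two arms, both regrets have order exactly $T^{e_M}$, uniformly in $M$ and $T$. Thus the exponent in Theorem 1 is optimal for every $M$.

**The question of Gao et al.** The class in [3] allows gaps up to $\sqrt K$. The same perturbation gives $\omega(n)\ge\sqrt{K/n}$ for all $n\ge1$. Theorem 3, with $d=1$ and $c_0=\sqrt K$, yields

$$R_M^{\rm ad}\ge\sqrt K\,T^{e_M}/128.$$

This removes the factor $M^{-2}$ from their minimax lower bound.

**The factor $\sqrt{\log K}$ cannot be deleted.** Take $K\ge4$ arms, $T\ge K\log K$, and two fixed batches, the first of length $n$. Give one uniformly random arm mean $\Delta$ and the others mean $0$.

With $\Delta=1/2$, the regret is at least $n/4$. With $\Delta=\frac12\min(1,\sqrt{K\log K/n})$, the first batch carries at most $n\Delta^2/(2K)\le(\log K)/8$ nats of information about the best arm. Fano's inequality then gives regret at least $T\Delta/4$. Hence $R_2^{\rm fix}\ge cT^{2/3}(K\log K)^{1/3}$, which matches Theorem 1.

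**Infinite action sets.** Suppose every action can be rounded into a finite set while changing $f_\theta(a)$ and $X_a\theta$ by at most $T^{-2}$, uniformly in $\theta$. Rounding changes the law of a run by at most $T^{-3/2}$ in total variation, and its regret by $O(1)$. The upper bounds therefore hold, up to an additive constant, with $K$ equal to the size of this set. The proof of Theorem 3 does not use finiteness of $A$.

Consequently, for the unit ball of any normed space continuously embedded in a Hölder space on $[0,1]^m$, $\lceil\log_2\log_2T\rceil$ batches attain the sequential minimax regret up to a factor $O(\sqrt{\log T})$. This includes Sobolev, Besov, additive and kernel classes with such an embedding, whatever their sequential rates are.

**Smooth rewards.** Consider a Hölder ball of smoothness $\nu>0$ on $[0,1]^m$, and put $\alpha=\nu/(2\nu+m)$. Its sequential regret is at most $n^{1-\alpha}$ times logarithmic factors; see [18] and the references there.

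The ball contains $j^m$ disjointly supported bumps of height proportional to $j^{-\nu}$. One of their supports has design mass at most $j^{-m}$. Taking $j=\lceil n^{1/(2\nu+m)}\rceil$ gives $\omega(n)\gtrsim n^{-\alpha}$.

By Theorems 2 and 3, the $M$-batch minimax regret is $T^{(1-\alpha)/(1-\alpha^M)}$ up to logarithmic factors, for both kinds of grid. The case $\nu=1$ is the worst-case form of [7]. To our knowledge the case $\nu>1$ is new.

**Nonconvex classes.** If $\Theta$ consists of $s$-sparse vectors, then $\Theta^+$ consists of $3s$-sparse vectors. The same holds for matrix rank. Theorem 2, applied to a $T^{-2}$-net of $\Theta$, therefore bounds the batched regret by the sequential regret at three times the sparsity or rank.

## 6. Proof of Theorem 4

Let $r=\lceil\log_2(2T)\rceil$. The actions are the nodes of a complete binary tree of depth $Mr$. A parameter $\theta$ assigns a number to each leaf, and $\theta(v)$ denotes the sum over the leaves below $v$. Set $f_\theta(v)=\theta(v)$ at leaves and $f_\theta(v)=-\theta(v)$ at internal nodes. With $e_l$ the indicator of leaf $l$, define

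$$\Theta_0=\{e_l/2\}_l,\qquad\Theta_1=\Big\{\theta\ge0:\sum_l\theta_l\le\tfrac12\Big\},\qquad\Theta_2=\{xe_l:\ |x|\le\tfrac12,\ l\text{ a leaf}\}.$$

**Sequential regret.** In all three classes, $|f_\theta|$ is nonincreasing along paths from the root and sums to at most $1/2$ on each level.

Fix $\delta\in(0,1]$ and explore from the root. Sample each visited node $\lceil C\delta^{-2}\log T\rceil$ times. Visit its children if its empirical mean has absolute value at least $2\delta$. When exploration ends, commit to the visited node with the largest empirical mean.

With probability at least $1-1/T$, all estimates are accurate to within $\delta$. On that event, at most $1/\delta$ nodes per level are visited, and every node with $|f_\theta|\ge3\delta$ is visited.

If an optimal node is visited, the committed action has gap at most $2\delta$. If none is visited, then $\max f_\theta<3\delta$, and some visited node was not expanded. That node has $f_\theta\ge-3\delta$, so the committed action has gap at most $8\delta$.

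The regret is thus at most $CMr\delta^{-3}\log T+8T\delta+1$. Optimizing $\delta$ gives the bound for $\Theta_1$ and $\Theta_2$. For $\Theta_0$, taking $\delta=1/8$ identifies the optimal leaf exactly, which gives regret $CM\log^2T$.

**Batched regret.** Let $\theta=e_l/2$, with $l$ uniformly random. Every action other than $l$ has gap at least $1/2$.

Consider a modified run, with the same noise and internal randomness, in which all nodes of depth at least $mr$ have mean zero during batch $m$. Call an action in batch $m$ a *hit* if it lies on the path to $l$ at depth at least $mr$.

In the modified run, the length and the actions of batch $m$ depend on $l$ only through its ancestor at depth $(m-1)r$. Given that ancestor and all other randomness, each of these actions is a hit with probability at most $2^{-r}$. The expected total number of hits is therefore at most $T2^{-r}\le1/2$.

When there is no hit, the modified and true runs coincide and $l$ is never played. Hence the regret is at least $T/4$. ∎

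## 7. Proof of Theorem 5

The argument is a noisy version of the halving method from exact learning [19]. We simulate a sequential policy on a consensus of the surviving models. The resulting design either eliminates a constant fraction of them or narrows the range of their optimal values.

Write $f_\theta^*=\max_af_\theta(a)$ and $\rho_p^2=\sum_ap(a)\rho_a^2$. Let $R=R(\Theta,T)$, and fix a sequential policy with regret at most $R+1$ throughout $\Theta$. Put $B=10(R+1)+\sqrt T$.

### 7.1 A consensus model

Let $V\subset\Theta$ be nonempty. For each action $a$, choose $c_a\in V$ to minimize the radius of a closed $\rho_a$-ball about $c_a$ that contains at least two thirds of $V$. Define a model $Q$ by

$$Q(\cdot|a)=P_{c_a}(\cdot|a),\qquad f_Q(a)=f_{c_a}(a).$$

This model need not belong to $\Theta$, but (1) holds between $Q$ and every member of $\Theta$.

**Lemma 5.** *If $W\subset V$ and $|W|\ge\frac56|V|$, then for every $\theta\in V$ and every distribution $p$,*

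$$\rho_p^2(\theta,Q)\le\frac{24}{|W|}\sum_{\theta'\in W}\rho_p^2(\theta,\theta').$$

*Proof.* Fix $a$. Let $r$ be the least radius of a closed ball about $\theta$ that contains at least two thirds of $V$. The ball about $c_a$ has radius at most $r$, and the two balls intersect. Hence $\rho_a(\theta,Q)\le2r$.

At least a third of $V$ lies at distance at least $r$ from $\theta$. So does at least a sixth of $W$. The average of $\rho_a^2(\theta,\cdot)$ over $W$ is therefore at least $r^2/6\ge\rho_a^2(\theta,Q)/24$. Now average over $a$. ∎

### 7.2 A design from the consensus

Fix an integer $1\le n\le T$, and let

$$\hat g(a)=\Big(\min_{\theta\in V}f_\theta^*-f_Q(a)\Big)_+.$$

Simulate the sequential policy on $Q$. Stop at the time $\tau$ which is the smaller of $n$ and the first $t$ with $\sum_{i\le t}\hat g(a_i)>B$. Put

$$\nu=\mathbb E_Q\tau\in[1,n],\qquad p(a)=\frac1\nu\,\mathbb E_Q\sum_{t\le\tau}\mathbf 1\{a_t=a\}.$$

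Then $\hat g(p)\le(B+2)/\nu$. Call $\theta\in V$ *close* if $\nu\rho_p^2(\theta,Q)\le1/2000$.

**Lemma 6.** *If a close model exists, then $\nu\ge n/2$. The optimal values of any two close models differ by at most $2B/n$.*

*Proof.* Let $\theta$ be close. Let $\sigma$ be the largest $t\le\tau$ with $\sum_{i\le t}\rho_{a_i}^2(\theta,Q)\le1/200$. This is a stopping time, because $a_{t+1}$ is $\mathcal F_t$-measurable. Markov's inequality gives $\mathbb P_Q(\sigma<\tau)\le0.1$.

Let $\ell_i$ be the density, evaluated at the $i$th observation, of the absolutely continuous part of $P_\theta(\cdot|a_i)$ with respect to $Q(\cdot|a_i)$. The process

$$\prod_{i\le t\wedge\sigma}\frac{\sqrt{\ell_i}}{1-\rho_{a_i}^2(\theta,Q)}$$

is a martingale of mean one under $Q$. The product of its denominators is at least $1-1/200$. So the Hellinger affinity of the two runs stopped at $\sigma$ satisfies

$$\mathbb E_Q\prod_{i\le\sigma}\sqrt{\ell_i}\ge1-\frac1{200}.$$

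Their total variation distance is therefore at most $\sqrt{2/200}=0.1$.

Under $\theta$, the event $\sum_{i\le\sigma}g_\theta(a_i)>10(R+1)$ has probability at most $0.1$. Under $Q$ it thus has probability at most $0.2$. Also, (1) and Cauchy–Schwarz give

$$\sum_{i\le\sigma}|f_\theta(a_i)-f_Q(a_i)|\le4\sqrt{n/200}\le\sqrt T.$$

Combining these facts, with $Q$-probability at least $0.7$,

$$\sum_{i\le\tau}|f_\theta^*-f_Q(a_i)|\le B.\tag{10}$$

Since $\hat g\le|f_\theta^*-f_Q|$, the event (10) forces $\tau=n$. Hence $\nu\ge n/2$. For two close models the events (10) intersect, which gives $n|f_\theta^*-f_{\theta'}^*|\le2B$. ∎

### 7.3 The policy

The policy runs in stages with state $(V,n)$, initially $(\Theta,1)$. It stops whenever the horizon is reached.

At the start of a stage, compute $Q$, $p$ and $\nu$ as above, and set $m=\lceil6\cdot10^5\Lambda\nu\rceil$. Play batches of independent draws from $p$, of sizes

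$$m_j=\min\big(\lceil T^{1-2^{-j}}\rceil,\ m\big),\qquad j=0,1,\dots$$

After each batch, let $W$ consist of the models in $V$ whose likelihood on that batch is at least $e^{-2\Lambda}$ times the maximum over $V$.

- If $|W|<\frac56|V|$, start a new stage with state $(W,n)$.
- Otherwise, if $m_j=m$, start a new stage with state $(W,\min(2n,T))$.
- Otherwise, continue the stage.

### 7.4 Analysis

**Estimation.** Suppose the true model $\theta$ lies in $V$. On a batch of size $m_j$, the likelihood ratio of $\theta'$ to $\theta$ has mean at most $1$. Its square root has mean at most $e^{-m_j\rho_p^2(\theta,\theta')}$. Apply Markov's inequality to both. Except with probability $2|\Theta|e^{-2\Lambda}$, we get

$$\theta\in W\qquad\text{and}\qquad\rho_p^2(\theta,\theta')\le3\Lambda/m_j\quad\text{for all }\theta'\in W.$$

These statements hold for all batches with probability at least $1-2/T$. We work on that event.

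Whenever $|W|\ge\frac56|V|$, the triangle inequality and Lemma 5 give

$$\rho_p^2(\theta',Q)\le288\Lambda/m_j\qquad\text{for all }\theta'\in W.\tag{11}$$

If also $m_j=m$, every model in $W$ is close. By Lemma 6, the optimal values in $V$ therefore differ by at most $4B/n$ at the start of every stage.

**Number of batches.** The first way of ending a stage occurs at most $\log_{6/5}|\Theta|$ times. The second cannot occur when $n=T$, because Lemma 6 would give $\nu\ge T/2$ and hence $m>T$. So there are $O(\Lambda)$ stages.

Each stage has $O(\log\log T)$ batches, since $T^{1-2^{-j}}\ge T/2$ for $j\ge\log_2\log_2T$. Off the good event, we enforce the same limit by finishing with one arbitrary batch. That event contributes $O(1)$ to the regret.

**Regret.** Within a stage,

$$g_\theta(p)\le\frac{4B}n+\hat g(p)+4\rho_p(\theta,Q)\le\frac{6B}\nu+4\rho_p(\theta,Q).$$

The numbers $T^{1-2^{-j}}$ at least double until they exceed $T/4$. A stage therefore lasts $O(m)=O(\Lambda\nu)$ rounds, and the first term contributes $O(\Lambda B)$.

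Batch $0$ has a single round. Batch $j+1$ is played only if (11) held after batch $j$, and its size is at most $2\sqrt{Tm_j}$. So the second term contributes $O(\sqrt{\Lambda T})$ per batch.

Each stage thus costs $O(\Lambda B+\sqrt{\Lambda T}\log\log T)=O(\Lambda B)$. The total regret is $O(\Lambda^2B)$. ∎

## 8. Limitations

The results concern worst-case regret, and we make no claim of computational efficiency. For particular classes, such as linear bandits, specialized algorithms can have better dependence on $\log K$. We have shown that the factor $\sqrt{\log K}$ in Theorem 1 is needed for two fixed batches, but we do not know whether it is needed for $\log\log T$ batches. We do not claim that the factor $\Lambda^2$ in Theorem 5 is optimal.
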